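# Trapping and asymmetry of surface waves above an interfacial solitary wave in the two-layer Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-layer Euler equations with a free surface, linearized about an interfacial solitary wave of fixed amplitude, for a small relative density difference $\varepsilon$. We use no long-wave approximation, surface tension, or filter. The trapped surface waves obey, to all orders in $\varepsilon$, one Schrödinger equation in a shifted time. Although the Kelvin–Helmholtz instability makes the problem ill-posed, each bound state is followed by an exact solution for times $\varepsilon^{-K}$, with $K$ arbitrary. From these solutions we build wave packets and prove the three asymmetries that Jiang, Kovačič, and Zhou computed in a long-wave model. One explicit number $R>1$ governs all three: (i) A packet heading for the trailing edge has a wavelength $R^2$ times shorter than when it heads for the leading edge. (ii) It is $R$ times slower. (iii) Its integrated squared elevation is $R$ times larger, and the ratio of peak amplitudes tends to $R$. Our hypotheses on the solitary wave are verified for an $\varepsilon$-independent range of amplitudes, with a steady surface pressure smaller than every power of $\varepsilon$.

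**Mathematics Subject Classification.** 76B55; 76B07; 35Q31; 81Q20

## 1. Introduction

Radar images reveal internal solitary waves through the bands of rough and smooth water that travel with them. To read such images, one must know how an interfacial wave (IW) acts on short surface waves (SWs). The simplest setting for this question is a two-layer fluid with a free surface.

Earlier studies follow two routes. The first is simulation of the potential-flow equations [8, 12, 22]. The second is approximation, which has taken three main forms:

[a] *Ray-based theories*: The IW is replaced by a prescribed current. Blocking, trapping, and conservation of wave action are classical in this setting [2, 3, 4, 11, 18]. Shyu and Phillips [19] derived a second-order ordinary differential equation for a blocked wave train by multiple scales; see also [20]. Kirkeby and Halsne [16] recently proved well-posedness of a leading-order system on a prescribed current and derived the standard asymptotic models from it.

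[b] *Envelope equations*: For a long IW of small amplitude, Craig, Guyenne, and Sulem [6] formally derived a Schrödinger equation for a narrow band of SWs, and related the surface signature to its bound states. Related models appear in [15, 21]. A narrow band excludes changes of wavelength of order one.

[c] *Long-wave models*: Jiang, Kovačič, and Zhou [13] simulated a Boussinesq-type system; see also [14]. They found a trapped packet that is asymmetric in wavelength, group velocity, and amplitude, and that behaves linearly. Its wavenumber reaches 23 in units of the inverse upper-layer depth, far outside the long-wave range. The Kelvin–Helmholtz (KH) instability was removed by a filter.

We know of no proof that the two-layer Euler equations have such trapped waves. The obstacle is the KH instability. At the relevant wavenumbers it amplifies errors by $e^{ct/\varepsilon}$, so even an approximation valid to all orders need not be close to a solution.

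Here we give a proof for the linearized equations. Sec. 2 states the equations and hypotheses. Sec. 3 reduces them to a Schrödinger equation, with no narrow-band or small-amplitude assumption. Sec. 4 turns its bound states into exact solutions (Theorem 1), and Sec. 5 proves the asymmetry laws (Theorem 2). Sec. 6 discusses the limitations. The appendices contain a resolvent estimate and the construction of the IW.

## 2. The two-layer linearized Euler (TLE) system

Two inviscid, incompressible, irrotational layers have depths $h_1$ (upper) and $h_2$ (lower), and density ratio $r=\rho_1/\rho_2=1-\varepsilon$. We scale lengths by $h_1$ and velocities by $\sqrt{\varepsilon gh_1}$, so that gravity equals $1/\varepsilon$. The coordinate $X$ moves to the right with the speed $C_s$ of the IW. The leading side is $X>0$.

In this frame the IW is a steady leftward flow with potentials $\Phi_1,\Phi_2$, surface $\Gamma_1:z=h_1+\Xi_1(X)$, and interface $\Gamma_2:z=\Xi_2(X)$. Let $V$ be the flow speed on $\Gamma_1$, let $V_1,V_2$ be the speeds just above and below $\Gamma_2$, and let $\Delta=V_2-V_1$. Bernoulli's law gives

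$$\Xi_2+\tfrac12(V_2^2-C_s^2)-\tfrac r2(V_1^2-C_s^2)=0,\qquad \frac{\Xi_1}{\varepsilon}+\tfrac12(V^2-C_s^2)+\frac{p_a}{r}=0. \tag{2.1}$$

Here $p_a(X)$ is a steady surface pressure, which may be zero. With $\partial_n$ the upward normal derivative, set

$$a_1=\partial_n\big[z+\varepsilon(\tfrac12|\nabla\Phi_1|^2+p_a/r)\big]_{\Gamma_1},\qquad a_2=\partial_n\big[z+\tfrac12|\nabla\Phi_2|^2-\tfrac r2|\nabla\Phi_1|^2\big]_{\Gamma_2}.$$

We write $O(\varepsilon^\infty)$ for $O(\varepsilon^N)$ with every $N$, and call a quantity *tame* if it is $O(\varepsilon^{-M})$ for some $M$. We make two hypotheses. Their estimates are meant for any fixed number of derivatives, once $\varepsilon$ is small enough.

**(H1)** The layer thicknesses and the three speeds are bounded below by a positive constant. The functions $\Xi_1,\Xi_2,V,V_1,V_2,a_1,a_2$ differ by $O(e^{-b|X|})+O(\varepsilon^\infty)$ from $0,0,C_s,C_s,C_s,1,1$, for some $b>0$. They differ by $O(\varepsilon)$ from limits marked by a superscript $0$, with $\Xi_1^0=0$ and $a_1^0=1$.

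**(H2)** The limit is an even wave of depression: $\Xi_2^0<0$, $(\Xi_2^0)'/\Xi_2^0\to\mp\lambda$ as $X\to\pm\infty$ for some $\lambda>0$, and $X(V^0)'>0$ for $X\neq0$.

The $O(\varepsilon^\infty)$ term admits the ripples expected under a free surface [7]. By (2.1), $\Delta^0=-2\Xi_2^0/(V_1^0+V_2^0)$, so

$$\Delta^0>0,\qquad (\Delta^0)'/\Delta^0\to\mp\lambda\quad (X\to\pm\infty). \tag{2.2}$$

The hypotheses contain no smallness condition on the amplitude. Appendix B constructs such waves for every $h_1<h_2$.

Let $\ell$ denote arclength, and let $\xi_1,\xi_2$ be normal displacements of $\Gamma_1,\Gamma_2$. The perturbation potentials $\phi_1,\phi_2$ are harmonic in the steady layers, with $\phi_{2z}=0$ at $z=-h_2$. Linearizing the kinematic and Bernoulli conditions gives

$$\xi_{1t}-(V\xi_1)_\ell=\partial_n\phi_1,\qquad \phi_{1t}-V\phi_{1\ell}+a_1\xi_1/\varepsilon=0\quad\text{on }\Gamma_1, \tag{2.3}$$

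$$\begin{gathered}\xi_{2t}-(V_j\xi_2)_\ell=\partial_n\phi_j\quad(j=1,2),\\ (\phi_{2t}-V_2\phi_{2\ell})-r(\phi_{1t}-V_1\phi_{1\ell})+a_2\xi_2=0\quad\text{on }\Gamma_2.\end{gathered} \tag{2.4}$$

We call this the TLE system. We use complex solutions, whose real parts are the physical ones. With frozen coefficients, (2.4) has growth rates asymptotic to $\sqrt r\,|\Delta k|/(1+r)$ at large wavenumber $k$. This is the KH instability.

Put $\psi_1=\phi_1|_{\Gamma_1}$, $\psi_2=(\phi_2-r\phi_1)|_{\Gamma_2}$, and $W=(\xi_1,\psi_1,\xi_2,\psi_2)$, all regarded as functions of $X$. Let $\mathcal H^m$ have the norm

$$\|W\|_m=\|e^{-\gamma\langle X\rangle}W\|_{H^m},\qquad \langle X\rangle=\sqrt{1+X^2}.$$

The estimates in Secs. 2 and 3 are uniform for small $|\gamma|$.

The potentials are determined by $\psi_1$, $\psi_2$, and the jump $\partial_n(\phi_2-\phi_1)=-(\Delta\xi_2)_\ell$. This transmission problem is uniformly coercive in $(r\phi_1,\phi_2)$, by the Dirichlet condition on $\Gamma_1$ and Poincaré's inequality. By elliptic regularity, the TLE system takes the form $W_t=LW$ with $L:\mathcal H^{m+1}\to\mathcal H^m$ for $m\ge1$.

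The only large coefficient is $a_1/\varepsilon$. If $\psi_1$ is replaced by $\sqrt\varepsilon\,\psi_1$, all entries of $L$ become $O(\varepsilon^{-1/2})$. Hence

$$\|L^JW\|_m\le C_{J,m}\,\varepsilon^{-(J+1)/2}\|W\|_{m+J}. \tag{2.5}$$

## 3. Basic properties of the TLE system

We first separate positive and negative wavenumbers, and then find the trapped modes.

### 3.1. Reduction to local equations

Call an operator *smoothing* if it maps $\mathcal H^{-m}$ to $\mathcal H^m$ with norm at most $C_m\varepsilon^{-M}$ for every $m$, where $M$ does not depend on $m$. Define

$$\Pi_\pm f(X)=\frac{f(X)}2\pm\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{e^{-(X'-X)^2}}{X'-X}f(X')\,dX'.$$

These are the Fourier multipliers $\frac12(1\pm\operatorname{erf}(k/2))$, and $\Pi_++\Pi_-=I$. Their commutators with the coefficients have smooth kernels with Gaussian decay, so they are smoothing.

Let $L_\pm$ be the differential operators defined by

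$$\xi_{1t}=(V\xi_1\mp i\psi_1)_\ell,\qquad \psi_{1t}=V\psi_{1\ell}-a_1\xi_1/\varepsilon, \tag{3.1}$$

$$\xi_{2t}=(V_2\xi_2\mp if_2)_\ell,\qquad \psi_{2t}=V_2f_{2\ell}-rV_1f_{1\ell}-a_2\xi_2, \tag{3.2}$$

where $f_2-rf_1=\psi_2$ and $f_1+f_2=\mp i\Delta\xi_2$. They satisfy (2.5) for all integers $m$.

The following is a two-layer version of the known fact that a planar Dirichlet–Neumann operator equals $|\partial_\ell|$ up to smoothing [9].

**Lemma 1.** *$L\Pi_\pm=\Pi_\pm L_\pm+S_\pm$, where $S_\pm$ are smoothing.*

*Proof.* For $\Gamma=\Gamma_1$ or $\Gamma_2$ and $\zeta=X+iz$, consider

$$\mathcal Cf(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{e^{-(\zeta'-\zeta)^2}}{\zeta'-\zeta}f\,d\zeta'.$$

On $\Gamma$, its kernel differs from the one in $\Pi_+$ by a smooth kernel with Gaussian decay. Write $\equiv$ for equality up to smoothing operators. Plemelj's formula gives $\mathcal Cf\equiv\Pi_+f$ from above and $\mathcal Cf\equiv-\Pi_-f$ from below.

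Holomorphic functions satisfy $\partial_n=i\partial_\ell$, and their conjugates satisfy $\partial_n=-i\partial_\ell$. From $\mathcal Cf$ and $\overline{\mathcal C\bar f}$ we therefore obtain harmonic functions $E^\uparrow f$ above $\Gamma$ and $E^\downarrow f$ below it, both with trace $\equiv\Pi_\pm f$, such that

$$\partial_nE^\uparrow f=\pm i\partial_\ell E^\uparrow f,\qquad \partial_nE^\downarrow f=\mp i\partial_\ell E^\downarrow f.$$

Their values and derivatives on the other boundaries are $\equiv0$.

Take $\tilde\phi_1=E^\downarrow_{\Gamma_1}\psi_1+E^\uparrow_{\Gamma_2}f_1$ and $\tilde\phi_2=E^\downarrow_{\Gamma_2}f_2$. Then $\tilde\phi_1\equiv\Pi_\pm\psi_1$ on $\Gamma_1$, and on $\Gamma_2$

$$\tilde\phi_2-r\tilde\phi_1\equiv\Pi_\pm\psi_2,\qquad \partial_n(\tilde\phi_2-\tilde\phi_1)\equiv\mp i\partial_\ell\Pi_\pm(f_1+f_2)\equiv-(\Delta\Pi_\pm\xi_2)_\ell.$$

By elliptic regularity, the true potentials of $\Pi_\pm W$ differ from $\tilde\phi_j$ by smoothing terms. Substitution in (2.3)–(2.4) gives the claim. ∎

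### 3.2. Schrödinger equation and trapped modes

On $\Gamma_1$ define

$$\beta=V/a_1,\qquad d\tau=d\ell/V,\qquad dy=d\tau/\beta,\qquad \theta=t+\tau,$$

with $\tau=y=0$ at $X=0$. The shifted time $\theta$ is the instant at which the surface particle now at $X$ passes $X=0$. With $D=\partial_t-\partial_\tau$, Eq. (3.1) is equivalent to

$$V\xi_1=-\varepsilon\beta D\psi_1,\qquad \varepsilon D(\beta D\psi_1)=\pm i\psi_{1\tau}. \tag{3.3}$$

In the variables $(\theta,y)$ we have $\beta D=-\partial_y$, so the second equation reads $\varepsilon\psi_{1yy}=\pm i(\psi_{1y}+\beta\psi_{1\theta})$. The substitution

$$\psi_1=e^{\pm iy/2\varepsilon}u(\theta,y),\qquad \xi_1=V^{-1}e^{\pm iy/2\varepsilon}\big(\varepsilon u_y\pm\tfrac i2u\big) \tag{3.4}$$

turns it, with no approximation, into

$$\pm i\varepsilon u_\theta=Hu,\qquad H=\beta^{-1}\big(\varepsilon^2\partial_y^2+\tfrac14\big). \tag{3.5}$$

The operator $H$ is self-adjoint on $L^2(d\tau)$. Fix $\nu_*>1/(4C_s)$. For $\nu\ge\nu_*$ we have $\frac14-\nu\beta\le-c<0$ outside any fixed neighborhood of the compact set $\{4\nu_*V^0\le1\}$. Standard Sturm–Liouville theory then gives the following.

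- The spectrum in $[\nu_*,\infty)$ consists of simple, uniformly bounded eigenvalues $\nu_j$, with real normalized eigenfunctions $u_j$.
- The $u_j$ have tame norms. Outside that neighborhood they are $O(\varepsilon^\infty)e^{-|X|}$, as are their derivatives.
- There are $O(1/\varepsilon)$ of them, because their zeros lie in a bounded interval and are at least $2\pi\varepsilon$ apart in $y$.

Put $\omega_j=\nu_j/\varepsilon$. Insert $u=e^{-i\omega_j\theta}u_j$ in (3.4) with the upper sign, and set $\xi_2=\psi_2=0$. This gives a solution $e^{-i\omega_jt}W_j$ of $W_t=L_+W$. We call $W_j$ a *trapped mode*.

Integration by parts shows that $L_+$ is skew for the wave-action form

$$\langle W,\tilde W\rangle=-i\int_{\Gamma_1}\big(\xi_1\overline{\tilde\psi_1}-\psi_1\overline{\tilde\xi_1}\big)\,d\ell.$$

Distinct modes are thus orthogonal, and (3.4) gives $\langle W_j,W_j\rangle=\int u_j^2\,d\tau=1$.

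**Lemma 2.** *Uniformly in $j$ and in every $\mathcal H^m$, we have $\Pi_-W_j=O(\varepsilon^\infty)$, and $SW_j=O(\varepsilon^\infty)$ for every smoothing $S$.*

*Proof.* Since $W_j=(iL_+/\omega_j)^JW_j$, Eq. (2.5) gives

$$\|W_j\|_{-J}\le C_J\,\varepsilon^{(J-1)/2}\|W_j\|_0. \tag{3.6}$$

This proves the second claim.

Let $v$ be the second component of $\Pi_-W_j$. As $[L_+,\Pi_-]$ is smoothing, $v$ satisfies the second equation of (3.3) up to $O(\varepsilon^\infty)$, with the upper sign and $D=-i\omega_j-\partial_\tau$. Multiplying by $\bar v$ and integrating gives

$$\frac1{2\pi}\int k|\hat v|^2dk=\varepsilon\int\beta|Dv|^2d\tau+O(\varepsilon^\infty),$$

where $\hat v$ is the Fourier transform in $X$. By (3.6) and the decay of the symbol of $\Pi_-$, we have $\int_{k>-1}(1+|k|)|\hat v|^2dk=O(\varepsilon^\infty)$. The integral on the right is nonnegative, so $\int_{k<-1}|k||\hat v|^2dk=O(\varepsilon^\infty)$ as well.

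Thus $v=O(\varepsilon^\infty)$ in $L^2$. Interpolation with the tame weighted bounds gives the same in $\mathcal H^m$. The first equation of (3.3) then controls the first component. ∎

## 4. Construction of exact solutions

From now on, fix integers $K\ge1$ and $m\ge3$, and take $\gamma=\varepsilon^K$.

**Theorem 1.** *Assume (H1)–(H2). For small $\varepsilon$, the following hold uniformly in $j$.*

*(a) The TLE system has an exact solution $\mathcal W_j\in C^\infty(\mathbb R;\mathcal H^m)$ with*

$$\|\mathcal W_j(t)-e^{-i\omega_jt}W_j\|_m=O(\varepsilon^\infty)\,e^{\gamma|t|}.$$

*In particular, the difference is uniformly $O(\varepsilon^\infty)$ for $|t|,|X|\le\varepsilon^{-K}$.*

*(b) Let $W\in C([0,T];\mathcal H^m)$ be any solution with $\|W(t)\|_m\le\varepsilon^{-K}$, where $T\le\varepsilon^{-K}$. Then on $[0,T]$*

$$\langle W(t),W_j\rangle=e^{-i\omega_jt}\langle W(0),W_j\rangle+O(\varepsilon^\infty).$$

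Part (b) says that (3.5) governs the trapped part of every solution for as long as that solution stays tame.

To prove (a), we avoid the initial-value problem and correct the residual in the frequency domain. This is in the spirit of the passage from quasimodes to resonances [23], but we need only right inverses, which can be chosen free of KH amplification. Appendix A proves the following.

**Lemma 3.** *For each $j$ there is a circle $|\omega-\omega_j|=\delta\le\varepsilon\gamma$ on which $L_\pm+i\omega$ have right inverses $R_\pm(\omega):\mathcal H^m\to\mathcal H^m$. They are continuous in $\omega$, and their norms are uniformly tame.*

*Proof of Theorem 1.* (a) On the circle, Lemma 1 gives

$$(L+i\omega)(\Pi_+R_++\Pi_-R_-)=I+\mathcal S,\qquad \mathcal S=S_+R_++S_-R_-.$$

Here $\|\mathcal Sg\|_{m+J}\le C_J\varepsilon^{-M}\|g\|_m$, with $M$ independent of $J$. Put $T_J=(i\omega)^{-1}\sum_{n=0}^{J-1}(iL/\omega)^n$, so that $(L+i\omega)T_J=I-(iL/\omega)^J$. Then

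$$(L+i\omega)(\Pi_+R_++\Pi_-R_--T_J\mathcal S)=I+(iL/\omega)^J\mathcal S.$$

By (2.5), the last term has norm $O(\varepsilon^{(J-1)/2-M})$ on $\mathcal H^m$. Fix $J>2M+1$. A Neumann series now gives a tame, continuous right inverse $G(\omega)$ of $L+i\omega$.

By Lemmas 1 and 2, the residual $g_j=(L+i\omega_j)\Pi_+W_j=S_+W_j$ is $O(\varepsilon^\infty)$. Define

$$\mathcal W_j(t)=e^{-i\omega_jt}\Pi_+W_j-\frac1{2\pi i}\oint\frac{e^{-i\omega t}\,G(\omega)g_j}{\omega-\omega_j}\,d\omega.$$

Cauchy's formula yields

$$(\partial_t-L)\mathcal W_j=-e^{-i\omega_jt}g_j+\frac{g_j}{2\pi i}\oint\frac{e^{-i\omega t}}{\omega-\omega_j}\,d\omega=0.$$

No analyticity of $G$ is used. The integral term in $\mathcal W_j$ is $O(\varepsilon^\infty)e^{\delta|t|}$, and $\Pi_+W_j=W_j+O(\varepsilon^\infty)$ by Lemma 2.

(b) Lemma 1 gives $L=L_++\Pi_-(L_--L_+)+S_++S_-$. Pair $W_t=LW$ with $W_j$. The first term gives $-i\omega_j\langle W,W_j\rangle$. In the second we move $\Pi_-$ onto $W_j$, at the cost of a smoothing commutator. Lemma 2 and (3.6), used with the weight $-\gamma$, show that all terms but the first are $O(\varepsilon^\infty)\|W\|_m$. Integration in time completes the proof. ∎

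## 5. Asymmetry laws for SWs trapped above an IW

In this section $V$ stands for $V^0$. Fix $\nu$ with $1/(4C_s)<\nu<1/(4V(0))$, and define $X_*>0$ by $4\nu V(X_*)=1$. For the wavenumber $k/\varepsilon$, the classical deep-water ray equations are

$$\dot X_c=\frac1{2\sqrt k}-V(X_c),\qquad \dot k=kV'(X_c),\qquad \sqrt k-Vk=\nu. \tag{5.1}$$

In terms of $s=2V\sqrt k-1$, they give

$$s^2=1-4\nu V,\qquad k=\frac{(1+s)^2}{4V^2},\qquad \dot X_c=-\frac{Vs}{1+s}. \tag{5.2}$$

The ray oscillates between $\pm X_*$. We start it at $X_c=0$ with $s=s_0>0$.

The operator $H$ has the symbol $h(y,p)=(\frac14-p^2)/\beta$. Let $(y_c,p)(\theta)$ be its Hamiltonian trajectory from $(0,s_0/2)$. Let $(Z,P)$ solve the linearized Hamilton equations with initial value $(1,i)$. The Wronskian gives $\operatorname{Im}(P\bar Z)=1$, so $Z\ne0$.

In the limit $\beta=V$, put $s=2p$. Then $h=\nu$ and $d\tau/d\theta=-s$. Hence $dt/d\theta=1+s>0$ and $dX/dt=-Vs/(1+s)$. This trajectory is therefore the ray (5.2), and we may regard $Z$ as a function of $t$.

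**Theorem 2.** *Assume (H1)–(H2) and fix $T$. For small $\varepsilon$, the TLE system has an exact solution such that, for $0\le t\le T$ and $|X|\le\varepsilon^{-K}$,*

$$\xi_1=\mathcal A\exp\Big\{i\vartheta+\frac{ik(X-X_c)}{\varepsilon}-\frac{(1+i\chi)(X-X_c)^2}{2\varepsilon w^2}\Big\}+O(\varepsilon^{1/2}). \tag{5.3}$$

*The error is also $O(\varepsilon^{3/4})$ in $L^2$. The functions $\vartheta(t,\varepsilon)$ and $\chi(t)$ are real, and*

$$\mathcal A^2=\frac{k}{V(X_c)|Z|},\qquad w=\frac{V(X_c)|Z|}{2\sqrt k}. \tag{5.4}$$

*These formulas remain valid at the turning points. Moreover, for all $|t|,|X|\le\varepsilon^{-K}$ we have $\xi_2=O(\varepsilon^\infty)$, and $\xi_1=O(\varepsilon^\infty)$ outside any fixed neighborhood of $[-X_*,X_*]$.*

*Proof.* Choose $\nu_*\in(1/(4C_s),\nu)$ and put $u^{\rm in}=\beta^{-1/2}\exp\{(is_0y-y^2)/2\varepsilon\}$. Direct differentiation gives $\|(H-\nu)^nu^{\rm in}\|_{L^2}=O(\varepsilon^{n/2})$ for each $n$. So the spectral content of $u^{\rm in}$ outside any fixed neighborhood of $\nu$ is $O(\varepsilon^\infty)$.

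Let $c_j=\int u^{\rm in}u_j\,d\tau$, and take the exact solution $\sum c_j\mathcal W_j$. The sum has $O(1/\varepsilon)$ terms. By Theorem 1, for $|t|,|X|\le\varepsilon^{-K}$ it agrees up to $O(\varepsilon^\infty)$ with (3.4), where $u=\sum c_je^{-i\omega_j\theta}u_j$. The last assertion of the theorem follows from the decay of the $u_j$. It remains to consider bounded $X$, and hence bounded $\theta$.

We apply the coherent-state theorem [5] to $\beta^{1/2}H\beta^{-1/2}$, whose Weyl symbol is $h+O(\varepsilon^2)$. It states that, for bounded $\theta$ and every $N$, the evolution of $u^{\rm in}$ equals

$$\frac{1+\sum_{n\ge1}\varepsilon^{n/2}Q_n\big(\theta,\frac{y-y_c}{\sqrt\varepsilon}\big)}{\sqrt{\beta Z}}\exp\frac i\varepsilon\Big[\Sigma+p(y-y_c)+\frac P{2Z}(y-y_c)^2\Big] \tag{5.5}$$

up to $O(\varepsilon^N)$ in $L^2$. The sum is finite, the $Q_n$ are polynomials in their second argument, and $d\Sigma/d\theta=p\,dy_c/d\theta-h$. The constants depend on finitely many derivatives of $\beta$. Both $u$ and (5.5) have $H^n$ norms $O(\varepsilon^{-n})$, so interpolation gives arbitrarily high accuracy in $C^1$ as well.

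Passing from $\beta$ to $V$ changes the trajectory by $O(\varepsilon)$, which affects only $\vartheta$ and the error in (5.3). Insert (5.5) into (3.4), and set $\theta=t+\tau(X)$. Since $1+s$ is bounded below, $|y-y_c|$ is comparable to $|X-X_c|$. More precisely,

$$y-y_c=\frac{1+s}{V^2}(X-X_c)+O(|X-X_c|^2).$$

Together with $\operatorname{Im}(P/Z)=|Z|^{-2}$, this gives $w=V^2|Z|/(1+s)$, as in (5.4).

At the center, $\varepsilon$ times the total phase has $y$-derivative $(1+s)/2$ and $\theta$-derivative $-\nu$. Its $X$-derivative is therefore $(1+s)/(2V^2)-\nu/V=k$. The prefactor has modulus $\frac{1+s}{2V}(V|Z|)^{-1/2}=\mathcal A$. The Taylor remainders are $O(|X-X_c|+|X-X_c|^3/\varepsilon)$ times a Gaussian of width $O(\sqrt\varepsilon)$, which gives the stated errors. ∎

The three asymmetries now follow for these exact solutions. The packet passes each point $|X|<X_*$ backward ($s>0$, toward the trailing edge) and forward ($s<0$). Define

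$$R(X)=\frac{1+\sqrt{1-4\nu V(X)}}{1-\sqrt{1-4\nu V(X)}}>1.$$

(i) *Wavelength.* By (5.1) and (H2), the wavelength strictly decreases while the packet is on the leading side, and strictly increases on the trailing side. By (5.2), $k_{\rm back}/k_{\rm forw}=R^2$.

(ii) *Group velocity.* The backward and forward speeds are $V|s|/(1+|s|)$ and $V|s|/(1-|s|)$. Forward motion is thus faster by exactly $R$. The reciprocal speeds differ by $2/V$, so the backward trip lasts longer by $2\int_{-X_*}^{X_*}dX/V$. Since (3.5) is reversible in $\theta$, this asymmetry comes entirely from the shift $\theta=t+\tau$.

(iii) *Amplitude.* By (5.4), $\mathcal A^2w=\sqrt k/2$, so

$$\int_{|X|\le\varepsilon^{-K}}|\xi_1|^2dX=\tfrac12\sqrt{\pi\varepsilon k}\,\big(1+O(\sqrt\varepsilon)\big).$$

The leading term grows on the leading side and decays on the trailing side. Its backward-to-forward ratio is $R$.

The peak amplitude also depends on the spreading $|Z|$, which can be computed at $X=0$. Let $F_\theta$ be the flow of $h$, and let $\Theta(\nu)$ be its half-period. By evenness, $F_{n\Theta(h(x))}(x)=(-1)^nx$ near the orbit. Differentiate this identity at $(0,s_0/2)$ in the direction $(1,i)$, noting that $h_y=0$ and $h_p=-s_0/V(0)$ there. At the $n$-th passage through $X=0$ we obtain

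$$Z_n=(-1)^n(1-in\Lambda),\qquad \Lambda=\Theta'(\nu)s_0^2/V(0)^2.$$

Even $n$ are backward passages. By (5.4),

$$\frac{\mathcal A_{2n}}{\mathcal A_{2n+1}}=R(0)\left[\frac{1+(2n+1)^2\Lambda^2}{1+4n^2\Lambda^2}\right]^{1/4}\ge R(0).$$

Both this ratio and $\mathcal A_{2n+2}/\mathcal A_{2n+1}$ tend to $R(0)$ as $n\to\infty$.

Let $U=C_s-V(0)$ be the peak surface current. As $\nu$ varies, $R(0)$ takes exactly the values

$$1<R(0)<\frac{\sqrt{C_s}+\sqrt U}{\sqrt{C_s}-\sqrt U}. \tag{5.6}$$

For comparison, [13] reports $C_s=0.0549$ and an upper-layer velocity of $0.027$, in units of $\sqrt{gh_1}$. If we take the latter as $U$, the leading-order formulas give $R(0)\lesssim5.7$ and trapped wavenumbers between about $29/h_1$ and $930/h_1$. The packet of [13] has wavenumbers between $1.8/h_1$ and $23/h_1$, and a speed ratio near 8. This indicates that the long-wave model gets the direction of each asymmetry right, but not its size or the trapped band.

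The relations (5.1)–(5.2) and the action law in (iii) have long been known as predictions of ray theory [3, 4, 11]. Behavior (i) was described in [2, 17], behavior (iii) in [18], and behavior (ii) in [13, 14]. What is new here is that exact solutions of the two-layer system obey them, together with the all-orders description of Theorem 1.

## 6. Conclusions and discussion

We have shown that the Schrödinger equation (3.5) governs the trapped SWs of the TLE system, to all orders in $\varepsilon$ and for times longer than any power of $1/\varepsilon$. This gives a rigorous, finite-amplitude form of the bound-state picture of [6]. Compared with its forward passage, a trapped packet on its backward passage obeys three laws:

(i) *Its wavelength is shorter by the factor $R^2$.*

(ii) *Its group velocity is smaller by the factor $R$.*

(iii) *Its integrated squared elevation is larger by the factor $R$. At $X=0$, the ratio of peak amplitudes tends to $R$.*

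The results have three limitations. First, they are linear in the SWs. Second, they do not assert stability: the solutions are prepared so as not to excite the KH instability, and their $O(\varepsilon^\infty)$ tails may grow like $e^{\varepsilon^K|X|}$ at infinity. Third, although the theorems apply to any wave satisfying (H1)–(H2), we verify these hypotheses only for amplitudes below an $\varepsilon$-independent bound, and with $p_a=O(\varepsilon^\infty)$. We have not verified them for $p_a=0$ or near the limiting amplitude.

## Appendix A. Right inverses for the local equations

We prove Lemma 3. Each block of $(L_\pm+i\omega)W=g$ is a first-order ordinary differential system with a uniformly invertible leading matrix. A tame bound on $\|W\|_0$ therefore implies one on $\|W\|_m$.

*Reduction to scalar equations.* We bring each block to the form

$$u_{yy}+qu=f, \tag{A.1}$$

with $dy/dX$ bounded above and below. The source $f$ is a tame combination of $g$ and two of its derivatives, and $W$ is recovered tamely from $u$, $u_y$, and $g$. We write $\doteq$ for equality up to such source terms.

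For the surface blocks, Sec. 3.2 with $\psi_1=e^{\pm iy/2\varepsilon-i\omega\tau}u$ gives

$$q=\varepsilon^{-2}\big(\tfrac14\mp\varepsilon\omega\beta\big). \tag{A.2}$$

For the interface blocks, take $\omega$ real. Define $N$ by $-i\omega N=V_2\xi_2\mp if_2=V_1\xi_2\pm if_1$, and let $D_j=-i\omega-V_j\partial_\ell$. The first equation of (3.2) gives $\xi_2\doteq N_\ell$, so $f_2\doteq\pm iD_2N$ and $f_1\doteq\mp iD_1N$. The second becomes

$$(D_2^2+rD_1^2)N\mp ia_2N_\ell\doteq0.$$

Set

$$A=V_2^2+rV_1^2,\quad B=V_2+rV_1,\quad dx=\frac{d\ell}{\sqrt A},\quad \kappa=\frac{\omega B\mp a_2/2}{\sqrt A},\quad \mu=\omega\sqrt{1+r}.$$

Then $N_{xx}+2i\kappa N_x-\mu^2N\doteq0$. The functions

$$u=e^{i\int\kappa\,dx}(N_x-i\mu N),\qquad v=e^{i\int\kappa\,dx}(\mu N-iN_x)$$

satisfy $u_x\doteq(\kappa+\mu)v$ and $v_x\doteq-(\kappa-\mu)u$. With $dy=(\kappa+\mu)\,dx/\omega$ we obtain (A.1). Since $B^2-(1+r)A=-r\Delta^2$, the potential is

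$$q=\omega^2\frac{\kappa-\mu}{\kappa+\mu}=\mp\omega\alpha-\omega^2d^2,\qquad \alpha=e_1a_2,\quad d=e_2\Delta. \tag{A.3}$$

Here $e_1,e_2$ are smooth functions of $V_1$, $V_2$, and $a_2/\omega$, bounded above and below by positive constants.

*Two solvable cases.* Let $q$ be real and tame.

Case 1: $q\le-c/\varepsilon$ everywhere. The Lax–Milgram lemma solves (A.1) in any weight with bounded logarithmic derivative.

Case 2: $q\le0$ on an interval $[X_-,X_+]$ with $|X_\pm|=O(\log\frac1\varepsilon)$, and $q\ge0$ outside it. In addition, with $\sigma=\varepsilon^2\gamma^2$, the total increase of $\log(q+\sigma)$ along any outward segment of length $l$ outside the interval is at most $M\log\frac1\varepsilon+O(\varepsilon^\infty)\,l$.

In Case 2, solve the Dirichlet problem on $[X_-,X_+]$, which is coercive by Poincaré's inequality. Then continue the solution outward as an initial-value problem. If $q>0$ everywhere, start instead from zero data at $X=0$.

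For homogeneous solutions, $E=|u_y|^2+(q+\sigma)|u|^2$ satisfies

$$E_y\le\Big(\sqrt\sigma+\frac{(q_y)_+}{q+\sigma}\Big)E$$

on the right, and similarly on the left. The outward propagator is thus bounded by a tame constant times $e^{\gamma l/2}$. Duhamel's formula and Young's inequality give a tame bound on $\|u\|_0+\|u_y\|_0$.

*Three blocks at $\omega=\omega_j$.* The potential (A.2) with the lower sign is positive, and $|q'|/q=O(e^{-b|X|})+O(\varepsilon^\infty)$. It falls under Case 2.

For (A.3), use (H1) and (2.2) to fix $X_0$ and $\alpha_0>0$ such that, for $X\ge X_0$,

$$\alpha_0\le\alpha\le2\alpha_0,\qquad |\alpha'|\le\lambda\alpha_0/8,\qquad (\Delta^0)'\le-\lambda\Delta^0/2,\qquad d'\le-\lambda d/2+C\varepsilon.$$

The region $X\le-X_0$ is treated in the same way. On $|X|\le X_0$ we have $q\le-c\omega^2$. The upper sign therefore falls under Case 1.

For the lower sign, let $X_1>X_0$ be the first point where $\omega d^2=\alpha_0/2$. On $[X_0,X_1]$ we have $d\ge c\sqrt\varepsilon$, so $d'\le-\lambda d/4$. Hence $X_1=O(\log\frac1\varepsilon)$ and

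$$q'/\omega=\alpha'-2\omega dd'\ge\lambda\alpha_0/8.$$

So $q$ increases through a single zero $X_+$, and $\log(q+\sigma)$ gains $O(\log\frac1\varepsilon)$ on $[X_+,X_1]$.

For $X\ge X_1$ we have $-C\varepsilon\le d\le d(X_1)$, so $q\ge\omega\alpha_0/2$. Also $|d|+|d'|\le C\sqrt\varepsilon\,e^{-\lambda(X-X_1)/2}+C\varepsilon$. It follows that

$$|q'|/q\le C\big(|\alpha'|+|d'|+e^{-\lambda(X-X_1)/2}\big).$$

By (H1), the integral of this over a segment of length $l$ is at most $C+O(\varepsilon^\infty)\,l$. Thus Case 2 applies.

These three blocks have tame right inverses at $\omega_j$. A Neumann series extends them to $|\omega-\omega_j|\le2\delta_0$, where $\delta_0\le\varepsilon\gamma/2$ is a fixed high power of $\varepsilon$.

*The trapped block.* It remains to treat (A.2) with the upper sign. Near $\nu_j$, the spectrum of $H$ has $O(1/\varepsilon)$ points. We can therefore choose $\delta\in[\delta_0,2\delta_0]$ so that, on the circle $|\omega-\omega_j|=\delta$, the distance from $\varepsilon\omega$ to the spectrum is at least $c\varepsilon^2\delta_0$.

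Choose a fixed cutoff $\varrho\in C_c^\infty$ with $\operatorname{Re}q-\varrho/\varepsilon^2\le-c/\varepsilon^2$. As in Case 1, solve

$$\tilde u_{yy}+(q-\varrho/\varepsilon^2)\tilde u=f$$

in the weight $e^{-\gamma\langle X\rangle}|e^{-i\omega\tau}|$. The remaining source $-\varrho\tilde u/\varepsilon^2$ has compact support, and we remove it with the $L^2$ resolvent of $H$. The weight is bounded because $\delta\le\varepsilon\gamma$, so this correction is tame in the weighted norm too. Both steps are linear in $f$ and continuous in $\omega$. ∎

## Appendix B. Interfacial solitary waves

Let $E^m$ be the space of even functions with $e^{b\langle X\rangle}f\in C^{m,1/2}$, where $b>0$ is small. We use the same norm for odd functions. Prescribe the fluxes $C_sh_1$ and $C_sh_2$. By flattening the layers and applying Schauder's estimates to the stream functions, we see that $V-C_s$ and $V_j-C_s$ are analytic maps of $(\Xi_1,\Xi_2)\in E^m\times E^m$ into $E^{m-1}$. Write the first equation of (2.1) as $\mathcal F(\Xi_2;\Xi_1,\varepsilon)=0$.

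*From a rigid lid to a free surface.* Suppose that $\Xi_2^0$ solves $\mathcal F(\Xi_2^0;0,0)=0$, has positive speeds, and satisfies (H2). Suppose also that it is nondegenerate, meaning that $\partial_{\Xi_2}\mathcal F:E^m\to E^{m-1}$ is invertible for all $m\ge4$. Its amplitude may be arbitrary.

The implicit function theorem determines $\Xi_2$, and hence $V=V[\Xi_1]$, for small $(\Xi_1,\varepsilon)$. Set

$$\eta_0=0,\qquad \eta_{n+1}=\tfrac12\big(C_s^2-V[\varepsilon\eta_n]^2\big).$$

Each step loses a derivative and gains a factor $\varepsilon$, so $\|\eta_{n+1}-\eta_n\|_{E^m}\le C_{n,m}\varepsilon^n$. The choice $\Xi_1=\varepsilon\eta_J$ solves (2.1) exactly, with $p_a=r(\eta_{J+1}-\eta_J)$.

Let $J=J(\varepsilon)\to\infty$ so slowly that these differences are at most $\varepsilon^{n/2}$ for all $1\le n,m\le J$. Then (H1)–(H2) hold and $p_a=O(\varepsilon^\infty)$.

*Nondegenerate rigid-lid waves.* The existence of rigid-lid waves is classical [1]. We obtain the properties needed here by the method of Friedrichs and Hyers [10].

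Let $h_1<h_2$, take $\lambda>0$ small, and set $b=3\lambda/4$. Define $C_s$ by $C_s^2\lambda(\cot\lambda h_1+\cot\lambda h_2)=1$. The equation $\mathcal F(\Xi;0,0)=0$ reads $\mathfrak m(-i\partial)\Xi=\mathcal N(\Xi)$, where $\mathcal N$ is at least quadratic and

$$\mathfrak m(k)=C_s^2k(\coth kh_1+\coth kh_2)-1=(k^2+\lambda^2)\,\mathfrak m_1(k).$$

By the partial fractions of $\coth$, the factor $\mathfrak m_1$ is a positive combination of the terms $(k^2+n^2\pi^2/h_j^2)^{-1}$, $n\ge1$. So $1/\mathfrak m_1$ is a first-order symbol, holomorphic in a fixed strip, uniformly in $\lambda$.

Subtracting from each stream function its linear interpolant in $z$ leaves a source linear in $\Xi'$. Thus $V_1$ and $V_2$ differ from $C_sh_1/(h_1-\Xi)$ and $C_sh_2/(h_2+\Xi)$ by operators analytic in $\Xi$ applied to $\Xi'$. This gives, in $E^3$,

$$\mathcal N(\Xi)=-c_2\Xi^2+O\big(\|\Xi\|_{E^4}^3+\|\Xi\|_{E^4}\|\Xi'\|_{E^3}\big),\qquad c_2=\tfrac32C_s^2(h_1^{-2}-h_2^{-2})>0.$$

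Let $\mathcal K=\lambda^2(\lambda^2-\partial^2)^{-1}$, which is convolution with $\frac\lambda2e^{-\lambda|X|}$. Then $\partial^n\mathcal K=O(\lambda^n)$ for $n\le2$. Put $\Xi=\lambda^2\mathfrak m_1(-i\partial)^{-1}\mathcal Kg$. The equation becomes

$$g=-c_3(\mathcal Kg)^2+O(\lambda),\qquad c_3=c_2/\mathfrak m_1(0)^2,$$

with a remainder that is analytic on bounded sets of $E^3$.

Without the remainder this is the steady KdV equation, solved by $\mathcal Kg_0=-\frac3{2c_3}\operatorname{sech}^2(\lambda X/2)$. Its linearization is the identity plus a compact operator, and the kernel is odd. It is therefore invertible on even functions. The bound is uniform in $\lambda$: in the weighted maximum norm by scaling, and in $E^3$ because $\mathcal K$ gains two derivatives.

The contraction principle gives a nondegenerate solution $g=g_0+O(\lambda)$. Since $\partial_\Xi\mathcal F=-\mathfrak m(-i\partial)+O(\lambda^2)$ is elliptic, difference quotients give smoothness and nondegeneracy for all $m\ge4$.

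Finally we check (H2). As $\mathcal N$ is at least quadratic, $g=g_0+O(\lambda)$ holds also in the weight $e^{3\lambda|X|/2}$. Convolving with the kernel of $\mathcal K$ gives, for some $c_4>0$,

$$\partial^n\big[\Xi+c_4\lambda^2\operatorname{sech}^2(\lambda X/2)\big]=O(\lambda^{3+n}e^{-\lambda|X|}),\qquad n\le2.$$

It also shows that the tail of $\Xi$ is a multiple of $e^{-\lambda|X|}$, up to $O(e^{-3\lambda|X|/2})$ in $C^1$. Hence $\Xi<0$ and $\Xi'/\Xi\to\mp\lambda$.

The linear part of $V-C_s$ is the multiplier $C_sk/\sinh kh_1$ applied to $\Xi$. By translation invariance, the first two derivatives of its nonlinear part are $O(\lambda^5e^{-3\lambda|X|/2})$. So $V-C_s$ obeys the same expansion as $\Xi$, multiplied by $C_s/h_1$. It follows that $V''>0$ for $\lambda|X|\le1$ and $XV'>0$ for $\lambda|X|\ge1$. This proves (H2) for every sufficiently small $\lambda$, independently of $\varepsilon$.

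## References

1. C. J. Amick and R. E. L. Turner. A global theory of internal solitary waves in two-fluid systems. *Trans. Amer. Math. Soc.*, 298:431–484, 1986.
2. V. V. Bakhanov and L. A. Ostrovsky. Action of strong internal solitary waves on surface waves. *J. Geophys. Res.*, 107:3139, 2002.
3. A. Ya. Basovich and V. I. Talanov. Transformation of short surface waves on inhomogeneous currents. *Izv. Atmos. Ocean. Phys.*, 13:514–519, 1977.
4. F. P. Bretherton and C. J. R. Garrett. Wavetrains in inhomogeneous moving media. *Proc. R. Soc. A*, 302:529–554, 1968.
5. M. Combescure and D. Robert. Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow. *Asymptot. Anal.*, 14:377–404, 1997.
6. W. Craig, P. Guyenne, and C. Sulem. The surface signature of internal waves. *J. Fluid Mech.*, 710:277–303, 2012.
7. F. Dias and A. Il'ichev. Interfacial waves with free-surface boundary conditions: an approach via a model equation. *Physica D*, 150:278–300, 2001.
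8. A. N. Donato, D. H. Peregrine, and J. R. Stocker. The focusing of surface waves by internal waves. *J. Fluid Mech.*, 384:27–58, 1999.
9. J. Edward. An inverse spectral result for the Neumann operator on planar domains. *J. Funct. Anal.*, 111:312–322, 1993.
10. K. O. Friedrichs and D. H. Hyers. The existence of solitary waves. *Commun. Pure Appl. Math.*, 7:517–550, 1954.
11. A. E. Gargett and B. A. Hughes. On the interaction of surface and internal waves. *J. Fluid Mech.*, 52:179–191, 1972.
12. X. Hao and L. Shen. Direct simulation of surface roughness signature of internal wave with deterministic energy-conservative model. *J. Fluid Mech.*, 891:R3, 2020.
13. S. W. Jiang, G. Kovačič, and D. Zhou. Asymmetric behavior of surface waves induced by an underlying interfacial wave. *Commun. Math. Sci.*, 17:1333–1351, 2019.
14. S. W. Jiang, G. Kovačič, D. Zhou, and D. Cai. Modulation-resonance mechanism for surface waves in a two-layer fluid system. arXiv:1905.11344, 2019.
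15. A. Kairzhan, C. Kennedy, and C. Sulem. Interaction between long internal waves and free surface waves in deep water. arXiv:2407.21396, 2024.
16. A. Kirkeby and T. Halsne. Wave-current-bathymetry interaction revisited: modeling, analysis and asymptotics. arXiv:2603.25435, 2026.
17. T. Kodaira, T. Waseda, M. Miyata, and W. Choi. Internal solitary waves in a two-fluid system with a free surface. *J. Fluid Mech.*, 804:201–223, 2016.
18. J. E. Lewis, B. M. Lake, and D. R. S. Ko. On the interaction of internal waves and surface gravity waves. *J. Fluid Mech.*, 63:773–800, 1974.
19. J.-H. Shyu and O. M. Phillips. The blockage of gravity and capillary waves by longer waves and currents. *J. Fluid Mech.*, 217:115–141, 1990.
20. J.-H. Shyu and C.-C. Tung. Reflection of oblique waves by currents: analytical solutions and their application to numerical computations. *J. Fluid Mech.*, 396:143–182, 1999.
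21. T. M. A. Taklo and W. Choi. Group resonant interactions between surface and internal gravity waves in a two-layer system. *J. Fluid Mech.*, 892:A14, 2020.
22. M. Tanaka and K. Wakayama. A numerical study on the energy transfer from surface waves to interfacial waves in a two-layer fluid system. *J. Fluid Mech.*, 763:202–217, 2015.
23. S.-H. Tang and M. Zworski. From quasimodes to resonances. *Math. Res. Lett.*, 5:261–272, 1998.
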